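\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\detp}{\operatorname{det}_{+}}
\newcommand{\Vol}{\operatorname{Vol}}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title[A logarithmic minimum principle]{Degenerate complex Hessian equations
via a logarithmic minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Guedj and Lu on complex Hessian
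equations with $L^p$ density and a semi-positive and big reference form on a
compact hermitian manifold. The uniform estimate comes from one comparison
between a logarithm and a smooth auxiliary function. It involves no iteration,
capacity or envelope, and it does not rely on Ko{\l}odziej's estimate, which it
reproves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\omega_X)$ be a connected compact hermitian manifold of dimension $n$,
and let $1\le k\le n$. We are concerned with the equation
\[
(\omega+dd^c\f)^k\wedge\omega_X^{n-k}=cf\,\omega_X^n ,
\]
whose unknowns are the function $\f$ and the constant $c>0$. For positive
$\omega$ and smooth $f>0$ it was solved in \cite{Yau78,TW10} when $k=n$, and in
\cite{DK17,Sze18,Zh17} for the other values of $k$. Densities in $L^p$ were
treated in \cite{Kol98,DK14,KN16}.

Guedj and Lu \cite{GL23b} allow the smooth form $\omega$ to be only
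semi-positive and \emph{big}. Bigness means that
\begin{equation}\label{eq:big}
\omega+dd^c\rho\ge\delta\omega_X
\end{equation}
for some $\delta>0$ and some quasi-plurisubharmonic function $\rho\le0$ with
analytic singularities, smooth on the Zariski open set
$\Omega=\{\rho>-\infty\}$. Their two main results are the following.

\begin{thmA}
Assume that $\omega$ is semi-positive and big, that $p>n/k$, and that
$0\le f\in L^p(\omega_X^n)$ has positive integral. Then
\[
(\omega+dd^c\f)^k\wedge\omega_X^{n-k}=cf\,\omega_X^n
\]
for some $c>0$ and some bounded $(\omega,\omega_X,k)$-subharmonic function $\f$
which is continuous in $\Omega$.
\end{thmA}

\begin{thmB}
Fix a semi-positive and big form $\omega_0$, an exponent $p>n/k$ and constants
$A,\Lambda>0$. There is a constant $C$, depending only on these data and on
$(X,\omega_X)$, with the following property. If
$\omega_0\le\omega\le A\omega_X$, and if a smooth
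$(\omega,\omega_X,k)$-subharmonic function $\f$ satisfies
\[
(\omega+dd^c\f)^k\wedge\omega_X^{n-k}\le f\,\omega_X^n
\quad\text{with}\quad \|f\|_{p}\le\Lambda,
\]
then ${\rm Osc}_X(\f)\le C$.
\end{thmB}

The dependence on $A$ is implicit in \cite{GL23b} and cannot be removed
(Remark~\ref{rem:A}).

\smallskip

The proof in \cite{GL23b} replaces $\f$ by its plurisubharmonic envelope. It
then appeals to the uniform estimate and the mass bounds for the
Monge-Amp\`ere operator from \cite{GL22,GL23a}, and through them to
Ko{\l}odziej's theorem \cite{Kol98}. Theorem A requires in addition a
domination principle for the Hessian operator. When $\omega$ is positive there
are PDE proofs of Theorem B. Those of \cite{GPT23,GP24,Liu24,McG26} solve a
family of auxiliary equations attached to sublevel sets and conclude by
De~Giorgi iteration, while \cite{GL25} reduces the problem to Yau's Moser
iteration. The argument of B{\l}ocki \cite{Blo11}, based on the real
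Alexandrov-Bakelman-Pucci (ABP) inequality, is short but only reaches $p>2n/k$.
For big forms and $k=n$, the recent work \cite{DZZ26} uses Cegrell classes and
envelopes.

We deduce both theorems from one inequality, which mentions no equation. Write
$\detp\alpha$ for $\alpha^n/\omega_X^n$ at points where the real $(1,1)$-form
$\alpha$ is positive, and for $0$ elsewhere. Call a function \emph{regular} if
it is continuous with values in $(-\infty,+\infty]$, is not identically
$+\infty$, and is smooth where it is finite. The function $-\rho$ is an
example.

\begin{thmC}
Let $\omega$ be semi-positive and big, let $q>1$ and put $\sigma=(q-1)/(3q)$.
There is $\kappa>0$ such that every regular function $\phi$ on $X$ satisfies
\[
\big\|\detp(\omega+dd^c\phi)\big\|_{L^q(\{\phi<+\infty\})}\cdot
\Vol\big(\{\phi\le\min\nolimits_X\phi+1\}\big)^{\sigma}\ \ge\ \kappa .
\]
\end{thmC}

The proof rests on the following observation. If a smooth function $h\ge0$
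vanishes at a point, then $h^{-n}$ is not integrable. Given a positive density
$g$, we can therefore choose $s>0$ so that $g/(h+s)^n$ has any mass we like. We
take this mass small, solve one Monge-Amp\`ere equation with this right-hand
side, and compare the solution with $\log(h+s)$. H\"older's inequality then
finishes the local argument. A second logarithm takes care of the degeneracy of
$\omega$.

Apart from textbook facts, Theorems B and C use only Yau's theorem for smooth
data on a flat torus and the H\"ormander-Tian integrability estimate. Yau's
theorem serves purely as an existence statement, and no bound from its proof is
needed. For Theorem A we also use, as \cite{GL23b} does, the solvability of the
smooth equation and the construction of the weak Hessian operator.

Several ideas are borrowed. Comparison with an auxiliary Monge-Amp\`ere
equation comes from Chen-Cheng \cite{CC21} and Guo-Phong-Tong \cite{GPT23}.
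Localizing at a minimum point comes from \cite{Blo11,Sze18,GP24}. Guedj and Lu
compose the solution with a concave weight in \cite{GL21}, and they
exponentiate $\rho$ to build bounded subsolutions in \cite[Lemma 3.3]{GL23a};
our second logarithm is the dual of that construction. The closest statement to
our local inequality (Proposition~\ref{prop:local}) is Liu's complex ABP
estimate \cite{Liu24}, which covers more general densities and is proved by
iteration. What appears to be new is the choice of the density $g/(h+s)^n$,
which makes iteration unnecessary. We do not discuss the extension to Orlicz
densities indicated in a remark of \cite{GL23b}; see \cite{Fan25,DZZ26} for
that topic.

\section{Preliminaries}

Volumes and $L^p$ norms on $X$ refer to $\omega_X^n$, and we may assume
$p<+\infty$. For a real $(1,1)$-form $\alpha$ we put
$S_j(\alpha)=\alpha^j\wedge\omega_X^{n-j}/\omega_X^n$. The function
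$\detp\alpha$ is the product of the positive parts of the eigenvalues of
$\alpha$, so it is continuous and nondecreasing in $\alpha$.

\subsection{Subharmonic functions}

Let $\Gamma_k$ be the closed cone defined by $S_1,\dots,S_k\ge0$. By
\cite{Gar59} it is convex, it contains the semi-positive forms, and
$\alpha_1\wedge\dots\wedge\alpha_k\wedge\omega_X^{n-k}\ge0$ whenever all
$\alpha_i$ lie in $\Gamma_k$. Maclaurin's inequalities give
$S_1\ge S_k^{1/k}$ on $\Gamma_k$, and $S_k^{1/k}\ge S_n^{1/n}$ on positive
forms.

A smooth function $\f$ is $(\omega,\omega_X,k)$-subharmonic when
$\omega+dd^c\f\in\Gamma_k$. A bounded function $\f$ is so when it equals its
essential upper limit at every point and
\begin{equation}\label{eq:ksh}
(\omega+dd^c\f)\wedge\alpha_1\wedge\dots\wedge\alpha_{k-1}
\wedge\omega_X^{n-k}\ge0
\end{equation}
in the sense of distributions, for all smooth forms $\alpha_i\in\Gamma_k$. By
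\cite{Lit63}, this agrees with the definition used in \cite{GL23b}.

\begin{lemma}\label{lem:det}
If $\alpha,\alpha'\in\Gamma_k$ and $\gamma\le\alpha-\alpha'$, then
$\detp\gamma\le S_k(\alpha)^{n/k}$.
\end{lemma}

\begin{proof}
We may assume $\gamma>0$, so that $\gamma'=\alpha-\alpha'$ is positive. All
terms in the expansion of $(\alpha'+\gamma')^k\wedge\omega_X^{n-k}$ are
nonnegative. Hence
$S_k(\alpha)\ge S_k(\gamma')\ge S_n(\gamma')^{k/n}\ge S_n(\gamma)^{k/n}$.
\end{proof}

We need two standard facts about the linear elliptic operator
$\Delta\f=S_1(dd^c\f)$. Note that $\Delta\f\ge-A$ if
$\omega+dd^c\f\in\Gamma_k$ and $\omega\le A\omega_X$.

\begin{lemma}\label{lem:linear}
The smooth functions $\f$ with $\sup_X\f=0$ and $\Delta\f\ge-A$ form a bounded
subset of $L^1(X)$. For each $M>0$, those which also satisfy $\f\ge-M$ form a
relatively compact subset.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many small coordinate balls $B_i$. The weak Harnack
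inequality \cite[Theorem 8.18]{GT01} gives
$\int_{B_i}|\f|\,\omega_X^n\le C(\inf_{B_i}|\f|+A)$. The infimum vanishes on
one of the balls, and a bound for the integral over $B_i$ bounds the infimum
over every ball meeting $B_i$. The first claim follows since $X$ is connected.

If $\psi=\f+M\ge0$, then $\Delta(\psi^2)\ge2S_1(d\psi\wedge d^c\psi)-2AM$,
while
$\int_X\Delta(\psi^2)\,\omega_X^n=\int_X\psi^2\,dd^c(\omega_X^{n-1})\le CM^2$.
So $\psi$ is bounded in $W^{1,2}$, and Rellich's theorem applies.
\end{proof}

\subsection{The Hessian operator}\label{sec:operator}

This subsection is needed for Theorem A only. Suppose that smooth functions
$u_j$ with $A\omega_X+dd^cu_j\in\Gamma_k$ converge locally uniformly to $u$ in
an open set. Then, for $0\le i\le k$, the forms
$(dd^cu_j)^i\wedge\omega_X^{n-k}$ converge to a current which depends only on
$u$. This is \cite[Proposition 2.11]{KN16}, or \cite{BT82} when $k=n$. (The
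statement in \cite{KN16} concerns powers of $\omega_X+dd^cu_j$ along decreasing
sequences. One reduces to it by rescaling, expanding, and adding constants
along a subsequence.)

The measure $(\omega+dd^c\f)^k\wedge\omega_X^{n-k}$ of Theorem A is defined in
$\Omega$ from these currents by the binomial formula, and is extended by zero
to $X$. The approximants will be provided by the following result.

\begin{theorem}[{\cite[Proposition 21]{Sze18}, \cite{Zh17}}]\label{thm:smooth}
If $\omega$ is positive and $f>0$ is smooth, there are $c>0$ and a smooth
function $\f$ with $\omega+dd^c\f\in\Gamma_k$ and $S_k(\omega+dd^c\f)=cf$.
\end{theorem}

\subsection{An auxiliary Monge-Amp\`ere equation}

Let $B$ be the unit ball of $\C^n$, let $\beta=dd^c|z|^2$, and let $\lambda$ be
Lebesgue measure. We view $\overline B$ inside the flat torus
$T=\C^n/4(\Z+i\Z)^n$ and use two classical results.
\begin{itemize}
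\item (Yau \cite{Yau78}.) If $G>0$ is smooth on $T$ with mean value $1$, there
is a smooth $v$ with $\beta+dd^cv>0$ and $(\beta+dd^cv)^n=G\beta^n$.
\item (Tian \cite[Proposition 2.1]{Tia87}.) There are $a_0,C_0>0$ such that
$\int_Te^{-a_0v}\,d\lambda\le C_0$ for all smooth $v$ with $\beta+dd^cv\ge0$
and $\sup_Tv=0$.
\end{itemize}
The second result comes from a local estimate of H\"ormander
\cite[\S4.4]{Hor90}. That estimate also shows that if $\rho$ is
quasi-plurisubharmonic on $X$, then $e^{-t\rho}\in L^1(X)$ for small $t>0$.

\begin{lemma}\label{lem:aux}
Let $F\ge0$ be a continuous function on a compact set $K\subset\overline B$,
with $\int_KF\,d\lambda\le1$. There is a smooth strictly plurisubharmonic
function $u\le0$ on $\overline B$ such that
\[
\det(u_{i\bar j})>F\ \text{ on }K
\qquad\text{and}\qquad
\int_Be^{-a_0u}\,d\lambda\le C_1:=e^{a_0}C_0 .
\]
\end{lemma}

\begin{proof}
Since $\lambda(T)>1$, there is a smooth $G>0$ on $T$, with mean value $1$, such
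that $G>F$ on $K$. Let $v$ be Yau's solution with $\sup_Tv=0$, and take
$u=v+|z|^2-1$.
\end{proof}

\section{Minimum principle}

\subsection{In the ball}

Here $\detp(h_{i\bar j})$ denotes the product of the positive parts of the
eigenvalues of the complex Hessian of $h$.

\begin{prop}\label{prop:local}
For each $r>1$ there is $\kappa_0=\kappa_0(n,r)>0$ with the following property.
Let $h\ge0$ be regular near $\overline B$, with $h(0)=0$ and $h\ge1$ on
$\partial B$, and let $K=\overline B\cap\{h\le1\}$. Then
\[
\|\detp(h_{i\bar j})\|_{L^r(K,\lambda)}\ge\kappa_0 .
\]
\end{prop}

\begin{proof}
Let $r'$ be the conjugate exponent of $r$ and put $\tau=a_0/(nr')$. Fix
$\eta>0$ and set $g=\detp(h_{i\bar j})+\eta$, a positive continuous function on
$K$.

Since $h$ has a minimum at the origin, $h=O(|z|^2)$ there, and therefore
$\int_Kgh^{-n}\,d\lambda=+\infty$. By the intermediate value theorem there is
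$s>0$ with
\begin{equation}\label{eq:mass}
\int_K\frac{g}{(h+s)^n}\,d\lambda=\tau^n .
\end{equation}
Let $u$ be given by Lemma~\ref{lem:aux} for $F=\tau^{-n}g/(h+s)^n$. We claim
that
\begin{equation}\label{eq:comparison}
\log(h+s)\ge\tau u\quad\text{on }\overline B .
\end{equation}
If not, $\log(h+s)-\tau u$ has a negative minimum at some point $x$. As
$u\le0$, we have $h(x)<1$, so $x\in K\cap B$. At $x$,
\[
0<\tau\,dd^cu\le dd^c\log(h+s)\le\frac{dd^ch}{h+s}.
\]
Taking determinants gives $\det(u_{i\bar j})\le F$ at $x$, a contradiction.

Now \eqref{eq:mass}, \eqref{eq:comparison} and H\"older's inequality yield
\[
\tau^n\le\int_Kg\,e^{-n\tau u}\,d\lambda\le C_1^{1/r'}\,\|g\|_{L^r(K,\lambda)} .
\]
Letting $\eta\to0$ gives the result with $\kappa_0=\tau^nC_1^{-1/r'}$.
\end{proof}

\subsection{Big forms: proof of Theorem C}

Since $\omega\ge0$, inequality \eqref{eq:big} persists when $(\rho,\delta)$ is
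replaced by $(t\rho,t\delta)$ with $0<t<1$. In this proof we may therefore
assume that $e^{-n\rho}\in L^{1/\sigma}(X)$, and in particular that
$e^{-n\rho}$ is integrable. We normalize $\min_X\phi=0$ and set
$E=\{\phi\le1\}$.

For $s>0$ consider the regular function
\[
W_s=\log(\phi+s)-\rho .
\]
Its minimum $m(s)$ is continuous in $s$, because $W_s$ changes by at most
$|\log(s/s')|$ when $s$ is replaced by $s'$. Clearly $m(1)\ge0$. Moreover
\[
\int_X(\phi+s)^{-n}\,\omega_X^n\le e^{-nm(s)}\int_Xe^{-n\rho}\,\omega_X^n ,
\]
and the left-hand side tends to $+\infty$ as $s\to0$, since $\phi$ vanishes to
second order at a minimum point. Thus $m(s)\to-\infty$ as $s\to0$, and we can
fix $s$ with $m(s)=-1$. Write $W=W_s$.

On the set $\{W\le0\}$ the functions $\phi$ and $\rho$ are smooth, and
\begin{equation}\label{eq:pinch}
e^{\rho-1}\le\phi+s\le1 .
\end{equation}
In particular this set is contained in $E$. On it, \eqref{eq:big},
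\eqref{eq:pinch} and $\omega\ge0$ give
\begin{equation}\label{eq:W}
dd^cW+\delta\omega_X\le\frac{dd^c\phi}{\phi+s}+\omega
\le\frac{\omega+dd^c\phi}{\phi+s}.
\end{equation}

By compactness there is $b\ge1$ such that every point of $X$ is the center of a
coordinate ball $\overline B$ on which $b^{-1}\omega_X\le\beta\le b\,\omega_X$.
Take such a ball centered at a minimum point of $W$, and set
\[
h=\frac{W+1}{a}+|z|^2,\qquad a=\min(1,\delta/b).
\]
Then $h(0)=0$, $h\ge|z|^2$, and $K=\overline B\cap\{h\le1\}$ is contained in
$\{W\le0\}$. As $a\,dd^ch\le dd^cW+\delta\omega_X$, it follows from
\eqref{eq:W} and \eqref{eq:pinch} that
\[
\detp(h_{i\bar j})\le(eb/a)^n\,e^{-n\rho}\,\detp(\omega+dd^c\phi)
\quad\text{on }K .
\]
Define $r$ by $1/r=1/q+2\sigma$, so that $r>1$. Proposition~\ref{prop:local},
H\"older's inequality and the inclusion $K\subset E$ give
\[
\kappa_0(n,r)\le C\,\|e^{-n\rho}\|_{1/\sigma}\,
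\|\detp(\omega+dd^c\phi)\|_{L^q(E)}\,\Vol(E)^{\sigma},
\]
where $C$ depends only on $n,q,a,b$. This proves Theorem C. \qed

\section{Proof of the main theorems}

In this section $q=pk/n>1$, so that $\|f^{n/k}\|_q=\|f\|_p^{n/k}$.

\subsection{A priori estimates}

\begin{proof}[Proof of Theorem B]
Normalize $\sup_X\f=0$ and let $E=\{\f\le\min_X\f+1\}$. Lemma~\ref{lem:det}
with $\alpha=\omega+dd^c\f$ and $\alpha'=0$ gives
$\detp(\omega_0+dd^c\f)\le f^{n/k}$. Theorem C for the form $\omega_0$ then
yields
\begin{equation}\label{eq:volume}
\|f\|_p^{n/k}\,\Vol(E)^{\sigma}\ge\kappa .
\end{equation}
So $\Vol(E)$ is bounded below by a positive uniform constant. On the other hand
\[
\big(-\min\nolimits_X\f-1\big)\Vol(E)\le\|\f\|_1 ,
\]
and $\|\f\|_1$ is bounded in terms of $A$ by Lemma~\ref{lem:linear}.
\end{proof}

\begin{remark}\label{rem:A}
Some upper bound on $\omega$ is necessary. Let $\psi$ be a smooth function with
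$\omega_X+dd^c\psi\ge0$. Its oscillation can be arbitrarily large, as one sees
by cutting off a fixed small multiple of $\log(|z|^2+\eta)$ in a chart and
letting $\eta\to0$. With $\omega_0=\omega_X$ and $\omega=2\omega_X+dd^c\psi$,
the function $\f=-\psi$ solves the equation with $f=2^k$.
\end{remark}

\subsection{Stability estimates}

Theorem C also turns $L^1$ convergence into locally uniform convergence in
$\Omega$. The use of a convex combination for this purpose is standard; compare
\cite{DK14,CX25,GS26}.

\begin{prop}\label{prop:stability}
Let $\omega$ be semi-positive and big, with $\rho,\delta$ as in \eqref{eq:big}.
Given $M,\Lambda>0$ and $0<\e<1/2$, there is $\eta>0$ with the following
property. For $i=1,2$, let $0\le t_i\le\e\delta$, and let $\f_i$ be a smooth
function such that
\[
-M\le\f_i\le0,\qquad
\alpha_i:=\omega+t_i\omega_X+dd^c\f_i\in\Gamma_k,\qquad
\|S_k(\alpha_i)\|_p\le\Lambda .
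\]
If $\|\f_1-\f_2\|_1<\eta$, then $|\f_1-\f_2|\le\e(2M+2-\rho)$ in $\Omega$.
\end{prop}

\begin{proof}
Consider the regular function
\[
\phi=\frac{\f_1-\f_2}{\e}+2\f_2-\rho .
\]
In $\Omega$ we have
\[
\alpha_1-(1-2\e)\alpha_2-\e(\omega+dd^c\phi)
=\e(\omega+dd^c\rho)+\big(t_1-(1-2\e)t_2\big)\omega_X\ge0 .
\]
By Lemma~\ref{lem:det},
$\detp(\omega+dd^c\phi)\le\e^{-n}S_k(\alpha_1)^{n/k}$. Theorem C shows that
$E=\{\phi\le\min_X\phi+1\}$ has volume at least
$\nu=(\kappa\e^n\Lambda^{-n/k})^{1/\sigma}$.

Take $\eta=\e\nu$. The set $\{\f_1-\f_2<-\e\}$ then has volume less than $\nu$,
so some point of $E$ lies outside it. At that point $\phi\ge-1-2M$, whence
$\min_X\phi\ge-2-2M$. Therefore
\[
\f_1-\f_2=\e(\phi-2\f_2+\rho)\ge-\e(2M+2-\rho).
\]
Exchanging $\f_1$ and $\f_2$ gives the other inequality.
\end{proof}

\subsection{Proof of Theorem A}

Choose smooth functions $f_j>0$ converging to $f$ in $L^p$. Put
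$\omega_j=\omega+j^{-1}\omega_X$ and fix $A$ with $\omega_1\le A\omega_X$.
Theorem~\ref{thm:smooth} provides $c_j>0$ and smooth functions $\f_j$ with
$\sup_X\f_j=0$, $\omega_j+dd^c\f_j\in\Gamma_k$ and
\begin{equation}\label{eq:approx}
(\omega_j+dd^c\f_j)^k\wedge\omega_X^{n-k}=c_jf_j\,\omega_X^n .
\end{equation}

We first control $c_j$. The inequality $S_k^{1/k}\le S_1$ and Stokes' theorem
give
\[
c_j^{1/k}\int_Xf_j^{1/k}\,\omega_X^n
\le\int_X\omega_j\wedge\omega_X^{n-1}+\int_X\f_j\,dd^c(\omega_X^{n-1}).
\]
The right-hand side is bounded by Lemma~\ref{lem:linear}, and
$\int_Xf_j^{1/k}\omega_X^n\to\int_Xf^{1/k}\omega_X^n>0$. So $c_j$ is bounded
above. Inequality \eqref{eq:volume}, applied with $\omega_0=\omega$ and the
density $c_jf_j$, bounds $c_j$ below by a positive constant.

Theorem B now gives $-M\le\f_j\le0$ with $M$ independent of $j$. By
Lemma~\ref{lem:linear} we may pass to a subsequence along which $c_j\to c>0$
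and $\f_j$ converges in $L^1(X)$. For every $0<\e<1/2$,
Proposition~\ref{prop:stability} yields
\[
|\f_j-\f_l|\le\e(2M+2-\rho)\quad\text{in }\Omega
\]
for all large $j$ and $l$. Hence $\f_j$ converges locally uniformly in $\Omega$
to a bounded continuous function $\f$.

Extend $\f$ to $X$ by $\f(x)=\limsup_{\Omega\ni y\to x}\f(y)$. Since $\Omega$
is open and has full measure, $\f$ equals its essential upper limit everywhere,
and $\f_j\to\f$ in $L^1(X)$. Inequality \eqref{eq:ksh} holds for
$(\omega_j,\f_j)$ and passes to the limit, so $\f$ is
$(\omega,\omega_X,k)$-subharmonic on $X$.

Finally, expand the left-hand side of \eqref{eq:approx} by the binomial formula
and let $j\to+\infty$. By Section~\ref{sec:operator},
\[
(\omega+dd^c\f)^k\wedge\omega_X^{n-k}=cf\,\omega_X^n
\]
in $\Omega$. Neither side charges $X\setminus\Omega$, so the equation holds on
$X$. \qed

\end{document}
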